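\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thmx}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\C{\mathbb C}
\def\CP{\mathbb P}
\def\R{\mathcal R}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\F{\mathcal F}
\def\P{\mathcal P}
\def\OO{\mathcal O}
\def\kk{\mathfrak k}
\def\dd{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\def\mat#1#2#3#4{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title[Character Varieties and Prym Varieties]
{Orthogonal and Symplectic Character Varieties and Prym Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct algebraic completely integrable systems on the orthogonal and
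symplectic character varieties of a surface of any genus with at most two
boundary components, for the Goldman form and arbitrary boundary conjugacy
classes. The components of the general level set are open subsets of Abelian
varieties isogenous to Prym varieties. In genus one this proves that the
modified Kontsevich system, with Hamiltonian
$$\tr\bigl(u+u^{-1}+v+v^{-1}+\lambda(u^{-1}v^{-1}+vu)\bigr),$$
is integrable on pairs of orthogonal or symplectic matrices of every size,
which answers a question of Arthamonov and Fairon for these groups.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we show that the character varieties of the orthogonal and
symplectic groups are phase spaces of algebraic completely integrable (a.c.i.)
systems. A Liouville integrable system with polynomial integrals is called
a.c.i.\ here if each connected component of its general level set is a Zariski
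open subset of an Abelian variety, on which the Hamiltonian vector fields of
the integrals are translation invariant.

The problem comes from the Kontsevich system, a differential equation for two
invertible matrices $u,v$ with Hamiltonian
$\tr(u+u^{-1}+v+v^{-1}+u^{-1}v^{-1})$ (see \cite{Kon}, \cite{WE}). Wolf and
Efimovskaya found a Lax pair for it (\cite{WE}), Arthamonov gave its
Hamiltonian structure (\cite{Art}), and Goncharov and Kontsevich placed it in a
family of noncommutative cluster integrable systems (\cite{GK}). All of this
concerns $GL_N$. Recently Arthamonov and Fairon (\cite{AF}, Section 7)
introduced the \emph{modified Kontsevich system}, whose Hamiltonian is the
trace of
\begin{equation}\label{hlambda}
  h_\lambda=u+u^{-1}+v+v^{-1}+\lambda(u^{-1}v^{-1}+vu),\qquad\lambda\in\C,
\end{equation}
and which also makes sense when $u$ and $v$ are both orthogonal or both
symplectic. Its reduced phase spaces are the character varieties of the
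one-holed torus, obtained by fixing the conjugacy class of $uvu^{-1}v^{-1}$.
They proved that the functions $\tr h_\lambda^k$ are in involution, observed
that there are too few of them when the conjugacy class is generic, and left
integrability open. At most $N$ of these functions are independent, whereas
$n^2$ integrals are needed for $Sp_{2n}$ and $O_{2n+1}$, and $n^2-n$ for
$O_{2n}$.

We find the missing integrals, and we do so in every genus. Let $G$ be one of
the complex groups $O_N$, $SO_N$, $Sp_N$, and let $S$ be the double cover of a
disc branched at $m\geq3$ points. It has genus $\lfloor(m-1)/2\rfloor$, with
one boundary component if $m$ is odd and two if $m$ is even. Since $S$ retracts
to a graph with two vertices joined by $m$ edges, a flat $G$-bundle on $S$ is
given by elements $g_1,\dots,g_m$ of $G$. We fix complex numbers
$\beta_1,\dots,\beta_m$, at most one of which is zero, and put
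\begin{equation}\label{T:intro}
  T(t)=\mat{\beta_1}{tg_1}{tg_1^{-1}}{\beta_1}\cdots
       \mat{\beta_m}{tg_m}{tg_m^{-1}}{\beta_m},\qquad
  \Delta(t)=\prod_{i=1}^m(\beta_i^2-t^2).
\end{equation}
Our main result is the following.

\begin{thmx}
Let $X$ be a connected component of the moduli space of irreducible flat
$G$-bundles on $S$ whose boundary holonomies lie in given conjugacy classes,
equipped with the Goldman symplectic form, and let $\dim X=2d$.
\begin{enumerate}
\item[(i)] The coefficients of $\chi(t,y)=\det(y-T(t))$ are in involution, and
  $d$ of them are independent.
\item[(ii)] Every non-empty level set of $\chi$ is Lagrangian.
\item[(iii)] The system is a.c.i. The Abelian varieties which complete its
  general level set are isogenous to the Prym variety of the involution
  $y\mapsto\Delta(t)/y$, acting on the quotient by $t\mapsto-t$ of the
  normalized spectral curve $\chi(t,y)=0$.
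\end{enumerate}
\end{thmx}

No assumption is made on the conjugacy classes. Taking $m=2g+1$ and trivial
boundary holonomy, we get a.c.i.\ systems on the character varieties of the
\emph{closed} surface of genus $g$. Taking $m=3$, we get the modified
Kontsevich system for every value of $\lambda$ (Theorem \ref{thm:K}). We do not
determine the degree of the isogeny in (iii), nor the part of the Abelian
variety that lies at infinity.

Several integrable systems on character varieties are known. Goldman's trace
functions of disjoint curves (\cite{Go2}) are in general only superintegrable
(\cite{AR}), and Goncharov and Shen complete them by cluster coordinates
(\cite{GS}). The flows of such systems take place on algebraic tori. The
Hitchin systems of the classical groups do have Prym varieties as fibers
(\cite{Hit}), but they live on moduli spaces of Higgs bundles and are not
holomorphic on the character variety. The systems of Hurtubise and Markman
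(\cite{HM}) and of Elliott and Pestun (\cite{EP}) are closer to ours, being
built from group valued Lax matrices, but they concern Sklyanin brackets. To
our knowledge no a.c.i.\ system was known for the Goldman form in types $B$,
$C$, $D$ and general rank.

Our proof combines several existing techniques. The phase space is cut out of
the one for $GL_N$ by an involution, and this is why Prym varieties appear in
place of Jacobians. That mechanism was used by Fernandes and Vanhaecke
(\cite{FV}) to pass from the Mumford and Toda systems to the hyperelliptic Prym
and Volterra systems. For $N=1$, factors of the shape (\ref{T:intro}) are
familiar from the work of Faddeev and Volkov (\cite{FaV}). To prove (ii) we
compare the values at $t=0$ and $t=\infty$ of a two-form depending on $t$, in
the manner of Krichever and Phong (\cite{KP}, see also \cite{Sol}). We define
it with invariant flags instead of eigenvectors, as Ginzburg does for the
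global nilpotent cone (\cite{Gin}). This makes the argument independent of the
singularities of the spectral curve, which for our groups is typically singular
and may be reducible or non-reduced. A dimension count then gives (iii), again
without any analysis of these singularities.

The paper is organized as follows. In Section 2 we describe the character
varieties and the Goldman form in terms of $m$-tuples of involutions. In
Section 3 we compute the Hamiltonian vector fields of the integrals. Parts (i)
and (ii) of the theorem are proved in Section 4 and part (iii) in Section 5.
Section 6 treats the modified Kontsevich system, and in the last section we
write out two cases with $G=SL_2$.

\section{Character varieties and involutions}

In this section we encode a flat bundle on $S$ by $m$ involutions of $\C^{2N}$
and express the Goldman form in these terms.

\subsection{The phase space}

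Let $a\mapsto a^*$ be the adjoint for the bilinear form on $\C^N$ which defines
$G$, and let $\mathfrak g$ be the Lie algebra of $G$. For matrices of size $2N$
we put
$$
  J=\mat100{-1},\qquad
  \mat abce^\dagger=\mat{a^*}{-c^*}{-b^*}{e^*},\qquad
  r(g)=\mat0g{g^{-1}}0 .
$$
The map $\dagger$ is an involutive anti-automorphism which preserves
characteristic polynomials. We call $A$ \emph{skew} if $A^\dagger=-A$. The skew
matrices that commute with $J$ form the Lie algebra
$\kk=\mathfrak g\oplus\mathfrak g$ of the block diagonal group $G\times G$.
This group acts transitively, by conjugation, on $\R=\{r(g)\mid g\in G\}$, and
every $r\in\R$ satisfies
\begin{equation}\label{r}
  r^2=1,\qquad JrJ=-r,\qquad r^\dagger=-r.
\end{equation}
The first two relations describe the matrices $r(g)$ with $g\in GL_N$, and the
third one selects the fixed points of the involution $g\mapsto(g^*)^{-1}$. A
tangent vector to $\R$ can be written as
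\begin{equation}\label{kappa}
  \delta r=[\kappa,r],\qquad\kappa=\tfrac12\,\delta r\,r\in\kk .
\end{equation}

We view the disc as an orbifold with $m$ points of order two. Its fundamental
group is generated by $\rho_1,\dots,\rho_m$, subject to $\rho_i^2=1$, and its
boundary is the loop $\rho_1\cdots\rho_m$. The subgroup of even words is
$\pi_1(S)$; it is free on the $m-1$ elements $\rho_i\rho_{i+1}$. A point
$(r_1,\dots,r_m)$ of $\R^m$, with $r_i=r(g_i)$, defines a representation
$\rho_i\mapsto r_i$. On $\pi_1(S)$ it is block diagonal, with upper block
$\rho_i\rho_j\mapsto g_ig_j^{-1}$. This identifies the orbits of $G\times G$ on
$\R^m$ with the conjugacy classes of homomorphisms $\pi_1(S)\to G$. Fixing the
classes of the boundary holonomies amounts to fixing the $G\times G$-orbit of
$$
  M=r_1r_2\cdots r_m .
$$
Indeed, for $m$ even the two blocks of $M$ are the two boundary holonomies. For
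$m$ odd $M$ is off-diagonal, and its orbit is determined by the class of the
product of its two blocks, which is the boundary holonomy.

We call a homomorphism $\pi_1(S)\to G$ \emph{irreducible} if it acts
irreducibly on $\C^N$. The irreducible classes with given boundary classes form
a smooth locally closed subvariety of the affine quotient
$\R^m/\!/(G\times G)$. Its tangent space is the image of
$H^1(S,\partial S;\mathrm{ad})$ in $H^1(S;\mathrm{ad})$, and the pairing
$\int_S\tr(\alpha\wedge\alpha')$ defines on it a symplectic form $\omega$, the
\emph{Goldman form} (\cite{Go1}, \cite{GHJW}, \cite{AMM}). From now on $X$ is a
connected component of this variety, of dimension $2d$, and $\X\subset\R^m$ is
its preimage.

\subsection{The Goldman form}

Let $\delta$ be a tangent vector to $\X$ and define $\kappa_i$ by
(\ref{kappa}). There is an element $\xi_0\in\kk$ with $\delta M=[\xi_0,M]$. The
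equations
\begin{equation}\label{xi}
  \delta r_i=\xi_{i-1}r_i-r_i\xi_i,\qquad i=1,\dots,m,
\end{equation}
then determine $\xi_1,\dots,\xi_m\in\kk$, and $\xi_m=\xi_0$. Throughout the
paper a prime marks the objects attached to a second tangent vector $\delta'$.
The next formula is an orbifold version of those in \cite{AM} and \cite{GHJW}.

\begin{prp}\label{prp:Goldman}
For one of the two orientations of $S$,
\begin{equation}\label{Goldman}
  \omega(\delta,\delta')=\sum_{i=1}^m\tr\kappa_i(\xi'_{i-1}-\xi'_i).
\end{equation}
\end{prp}
\begin{proof}
The direct image of the adjoint bundle of $S$ is the flat bundle with fiber
$\kk$ on the orbifold disc, so we may integrate over the disc. The cocycle
$\rho_i\mapsto\delta r_i\,r_i^{-1}$ defines an affine action on $\kk$, in which
$\rho_i$ acts by $x\mapsto\kappa_i+r_i(x-\kappa_i)r_i$. By (\ref{xi}), $\rho_i$
sends $\xi_i$ to $\xi_{i-1}$, so the boundary loop fixes $\xi_0$. Hence
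$\delta$ is represented by $\dd f$, where $f$ is a smooth equivariant map from
the universal cover to $\kk$ which equals $\xi_0$ near a lift of the boundary.

Cut the disc along $m$ arcs which join the boundary to the orbifold points. On
the resulting fundamental domain $f$ takes the values $\xi_i$ on the successive
boundary segments. Its values $f_\pm$ on the two sides of the $i$-th cut
satisfy $f_+-\kappa_i=r_i(f_--\kappa_i)r_i$. By Stokes' theorem
$\omega(\delta,\delta')=\oint\tr(f\,\dd f')$. The boundary segments contribute
nothing, and the integrals of $\tr((f-\kappa_i)\dd f')$ over the two sides of
the $i$-th cut cancel. What remains from this cut is the integral of
$\tr(\kappa_i\,\dd f')$ between two consecutive boundary segments, which is the
$i$-th term of (\ref{Goldman}).
\end{proof}

\section{The Lax chain}

In this section we define the momentum map and show that its components are in
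involution.

\subsection{The momentum map}

Put $L_i(t)=\beta_i+tr_i$, so that $T(t)=L_1(t)\cdots L_m(t)$. By (\ref{r}) we
have $JL_i(t)J=L_i(-t)$ and $L_i(t)^\dagger L_i(t)=\beta_i^2-t^2$, hence
\begin{equation}\label{sym}
  JT(t)J=T(-t),\qquad T(t)^\dagger=\Delta(t)\,T(t)^{-1}.
\end{equation}
The polynomial $\chi(t,y)=\det(y-T(t))$ is invariant under $G\times G$. We
regard it as a morphism $\chi$ from $X$ to a finite-dimensional space of
polynomials, and we denote the closure of its image by $B$. The coefficients of
$\chi$ generate the same algebra as the functions $\tr T(s)^k$, where $k\geq1$
and $s\Delta(s)\neq0$.

\subsection{The Hamiltonian vector fields}

Fix a point of $\X$, a number $s$ with $s\Delta(s)\neq0$, and a skew matrix $Z$
which commutes with $T(s)$. Put $Z_0=Z$ and $Z_i=L_i(s)^{-1}Z_{i-1}L_i(s)$.
These matrices are skew, and $Z_m=Z_0$. Let
\begin{equation}\label{xit}
  \xi_i(t)=\frac t{t-s}\,Z_i+\frac t{t+s}\,JZ_iJ .
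\end{equation}
Then $\xi_i(0)=0$ and $\xi_i(\infty)\in\kk$.

\begin{prp}\label{prp:Lax}
The formula $\delta_Zr_i=\xi_{i-1}(\infty)r_i-r_i\xi_i(\infty)$ defines a
tangent vector to $\X$. It satisfies
\begin{equation}\label{Lax}
  \delta_ZL_i(t)=\xi_{i-1}(t)L_i(t)-L_i(t)\xi_i(t),\qquad
  \delta_ZT(t)=[\xi_0(t),T(t)],
\end{equation}
and for every tangent vector $\delta$ we have
\begin{equation}\label{Ham}
  \omega(\delta,\delta_Z)=2\tr\bigl(Z\,\delta T(s)\,T(s)^{-1}\bigr).
\end{equation}
\end{prp}
\begin{proof}
Since $L_i(s)$ is a polynomial in $r_i$, conjugation by it preserves the
decomposition of a matrix into parts commuting and anticommuting with $r_i$,
and it fixes the first part. So $Z_{i-1}-Z_i$ anticommutes with $r_i$, and the
same holds for $\xi_{i-1}(\infty)-\xi_i(\infty)$. Therefore
$\delta_Zr_i=\frac12[\xi_{i-1}(\infty)+\xi_i(\infty),r_i]$ is tangent to $\R$.
As $\delta_ZM=[\xi_0(\infty),M]$, the vector $\delta_Z$ is tangent to $\X$.

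The rational matrix $\xi_{i-1}L_i-L_i\xi_i$ has no residue at $\pm s$, vanishes
at $0$ and grows at most linearly. It is therefore equal to $t\,\delta_Zr_i$,
which gives (\ref{Lax}). Finally $\delta L_i=[\kappa_i,L_i]$, so that at $t=s$
$$
  \tr(Z\,\delta T\,T^{-1})
  =\sum_i\tr Z_{i-1}(\kappa_i-L_i\kappa_iL_i^{-1})
  =\sum_i\tr\kappa_i(Z_{i-1}-Z_i).
$$
Since $\kappa_i$ commutes with $J$, (\ref{Ham}) now follows from
(\ref{Goldman}).
\end{proof}

\begin{cor}\label{cor:inv}
The coefficients of $\chi$ are in involution.
\end{cor}
\begin{proof}
Take $Z=T(s)^k-(T(s)^\dagger)^k$. By (\ref{sym}), $Z$ commutes with $T(s)$ and
$\delta T\,T^{-1}$ is skew. The right hand side of (\ref{Ham}) is thus
$\frac4k\,\delta\tr T(s)^k$. So $\delta_Z$ is a multiple of the Hamiltonian
vector field of $\tr T(s)^k$, and by (\ref{Lax}) it preserves $\chi$.
\end{proof}

\section{Liouville integrability}

In this section we prove that all level sets of $\chi$ are isotropic. To a pair
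of vectors tangent to a level set we attach a function of the spectral
parameter. We show that it has no poles, that it vanishes at $t=0$, and that it
equals $2\omega$ at $t=\infty$.

\subsection{An invariant of flagged chains}

We work over a field which contains $\C$ and carries two $\C$-derivations
$\delta,\delta'$. An element killed by both is called \emph{constant}. For
pairs of matrices $(x,x')$ and $(y,y')$ we write
$$
  \langle x,y\rangle=\tr(xy'-x'y)=-\langle y,x\rangle .
$$
An invertible matrix is \emph{adapted} to a complete flag if its initial
columns span the successive members of the flag.

\begin{dfn}
A \emph{flagged chain} consists of invertible matrices $A_j$, matrices
$\kappa_j,\kappa'_j$ and complete flags $\F_j$, for $j\in\mathbb Z/\ell$, such
that
$$
  \delta A_j=[\kappa_j,A_j],\qquad\delta'A_j=[\kappa'_j,A_j],\qquad
  A_j\F_j=\F_{j-1},
$$
and such that $A_1\cdots A_\ell$ has constant eigenvalues. A \emph{framing} is
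a choice of matrices $\phi_j$ adapted to $\F_{j-1}$ and $\psi_j$ adapted to
$\F_j$, such that $D_j=\phi_j^{-1}A_j\psi_j$ is a constant diagonal matrix and
the triangular matrix $\psi_j^{-1}\phi_{j+1}$ has constant diagonal.
\end{dfn}

Any matrix $\psi_\ell$ adapted to $\F_\ell$ extends to a framing, by putting
$\phi_j=A_j\psi_j$ for all $j$ and $\psi_{j-1}=\phi_j$ for $2\leq j\leq\ell$.
We call such a framing \emph{standard}. Given any framing, put
$a_j=\delta\phi_j\,\phi_j^{-1}$ and $b_j=\delta\psi_j\,\psi_j^{-1}$. Then
\begin{equation}\label{ab}
  \delta A_j=a_jA_j-A_jb_j,\qquad \delta'A_j=a'_jA_j-A_jb'_j,
\end{equation}
and $b_j-a_{j+1}$ and $b'_j-a'_{j+1}$ are strictly triangular with respect to
$\F_j$. We define
\begin{equation}\label{Omega}
  \Omega=\sum_j\langle\kappa_j,a_j-b_j\rangle-\sum_j\langle b_j,a_{j+1}\rangle .
\end{equation}

\begin{lma}\label{lma:frame}
$\Omega$ does not depend on the framing. It is unchanged when some $A_j$ is
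multiplied by a non-zero constant scalar, and when some $A_j$ is split into
several factors, all with the same $\kappa_j$ and $\kappa'_j$.
\end{lma}
\begin{proof}
The expression (\ref{Omega}) makes sense for any solution of (\ref{ab}). Keep
the primed matrices fixed and replace $(a_j,b_j)$ by another solution
$(a_j+\zeta_j,b_j+\eta_j)$, so that $\zeta_j=A_j\eta_jA_j^{-1}$. From
$a'_j-\kappa'_j=A_j(b'_j-\kappa'_j)A_j^{-1}$ we get
$$
  \tr\kappa'_j(\zeta_j-\eta_j)=\tr a'_j\zeta_j-\tr b'_j\eta_j .
$$
Hence (\ref{Omega}) increases by
\begin{equation}\label{var}
  \sum_j\tr(\eta_j+\zeta_{j+1})(b'_j-a'_{j+1}).
\end{equation}
A change of the primed matrices has the same effect, with primed and unprimed
letters exchanged and the sign reversed. If both solutions come from framings,
then $\eta_j$ and $\zeta_{j+1}$ preserve $\F_j$, while $b'_j-a'_{j+1}$ is
strictly triangular. So (\ref{var}) vanishes, and so does its primed analogue.
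This proves the first claim.

A constant scalar can be absorbed in $D_j$. For the last claim use standard
framings with the same $\psi_\ell$. The new terms of the first sum in
(\ref{Omega}) telescope, and the new terms of the second sum are of the form
$\langle b,b\rangle=0$.
\end{proof}

When the product of the chain stays in one complex conjugacy class, the flags
can be dispensed with.

\begin{lma}\label{lma:unflag}
Suppose that $A=A_1\cdots A_\ell$ is conjugate to a complex matrix. Let
$\xi_j$, $j\in\mathbb Z/\ell$, be any solution of
$\delta A_j=\xi_{j-1}A_j-A_j\xi_j$, and let $\xi'_j$ be a solution of the same
equations for $\delta'$. Then
$$
  \Omega=\sum_j\langle\kappa_j,\xi_{j-1}-\xi_j\rangle .
$$
\end{lma}
\begin{proof}
The right hand side is the expression (\ref{Omega}) for
$(a_j,b_j)=(\xi_{j-1},\xi_j)$. By (\ref{var}) it does not depend on the choice
of $\xi_j$ and $\xi'_j$. Write $A=\gamma A_0\gamma^{-1}$ with $A_0$ complex,
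and take the solutions with $\xi_\ell=\delta\gamma\,\gamma^{-1}$ and
$\xi'_\ell=\delta'\gamma\,\gamma^{-1}$. Choose a standard framing, write
$\psi_\ell=\gamma\psi$, and put $\theta=\delta\psi\,\psi^{-1}$ and
$\eta=\gamma\theta\gamma^{-1}$. For this framing $b_j=a_{j+1}$ when
$1\leq j<\ell$, while $b_\ell=\xi_\ell+\eta$ and $a_1=\xi_\ell+A\eta A^{-1}$.

We pass from the $\xi_j$ to the framing in two steps. Changing the unprimed
matrices has no effect, by (\ref{var}). Changing next the primed ones adds
$$
  -\tr(\eta'+A\eta'A^{-1})(\eta-A\eta A^{-1})
  =-\langle\theta,A_0\theta A_0^{-1}\rangle .
$$
So we must show that $\Phi=\langle\theta,A_0\theta A_0^{-1}\rangle$ vanishes
whenever $A_0$ is complex and invertible and $\psi^{-1}A_0\psi$ is upper
triangular.

We use induction on the size of the matrices, following Spaltenstein's
description of invariant flags (\cite{Spa}). If $c$ is invertible and commutes
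with $A_0$, then so do $\delta c\,c^{-1}$ and $\delta'c\,c^{-1}$, and by the
antisymmetry of $\langle\cdot\,,\cdot\rangle$ the substitution
$\psi\mapsto c\psi$ leaves $\Phi$ unchanged. The first column of $\psi$ is an
eigenvector of $A_0$, hence a member of a Jordan basis. Since $A_0$ also has a
complex Jordan basis, a suitable $c$ makes this column complex. After a complex
change of basis it is the first basis vector. Then $A_0$, $\psi$, $\theta$ and
$\theta'$ are block upper triangular, and the upper left entries of $\theta$
and $\theta'$ are zero. So $\Phi$ equals the same expression for the lower
right blocks, which vanishes by induction.
\end{proof}

\subsection{The level sets}

\begin{prp}\label{prp:iso}
Let $W\subset\X$ be an irreducible subvariety on which $\chi$ is constant. Then
$\omega$ vanishes on the smooth part of $W$.
\end{prp}
\begin{proof}
Let $k$ be an algebraic closure of $\C(W)$ and let $\delta,\delta'$ be two
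$\C$-derivations of $\C(W)$, extended to $k$. We view the $r_i$ as matrices over
$k$, and we have to show that $\omega(\delta,\delta')=0$.

The polynomial $\chi(t,y)$ has complex coefficients. Let $C$ be a smooth
connected projective complex curve whose function field is a finite extension
of $\C(t)$ over which $\chi$ splits. Extend $\delta,\delta'$ to $k(C)$ so that
they kill $\C(C)$. They preserve the local ring $\OO_x$ of every point
$x\in C(k)$, and they commute with evaluation at $x$ when $x\in C(\C)$. Over
$k(C)$ the matrix $T$ has constant eigenvalues and it preserves a complete flag.
Transporting this flag by the $L_i$ makes $L_1,\dots,L_m$ into a flagged chain,
with $\kappa_i,\kappa'_i$ given by (\ref{kappa}). Let $\Omega\in k(C)$ be its
invariant.

We claim that $\Omega\in\OO_x$ for every $x\in C(k)$. We have
$L_i=(\beta_i+t)\frac{1+r_i}2+(\beta_i-t)\frac{1-r_i}2$. Up to a constant
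scalar, $L_i$ is therefore of the form $p+c(1-p)$, where $p$ is one of the two
projectors $(1\pm r_i)/2$ and $c\in\C(C)\cap\OO_x$ is non-zero. If $c$ is not a
unit then $x\in C(\C)$, and $c$ is a unit times a power of a uniformizer
$\pi\in\C(C)$. By Lemma \ref{lma:frame} we may thus replace our chain by a chain
$A_1,\dots,A_\ell$ in which each $A_j$ either lies in $GL_{2N}(\OO_x)$ or has
the form $p+\pi(1-p)$.

For each $j$ we choose $\psi_j\in GL_{2N}(\OO_x)$ adapted to $\F_j$. In the
first case we put $\phi_j=A_j\psi_j$ and $D_j=1$. In the second case we choose
$\psi_j$ in such a way that $N$ of its columns span $\ker p$ modulo $\pi$. This
is possible because a complete flag and a subspace of $k^{2N}$ always have a
common adapted basis. The corresponding $N$ columns of $A_j\psi_j$ are divisible
by $\pi$. So $A_j\psi_j=\phi_jD_j$, where $D_j$ is diagonal with $N$ entries
$\pi$ and $N$ entries $1$, and $\phi_j$ has entries in $\OO_x$. As
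$\det A_j=\pi^N$, we have $\phi_j\in GL_{2N}(\OO_x)$.

For $j=2,\dots,\ell$ in turn, multiply $\phi_j$ and $\psi_j$ on the right by one
diagonal matrix of units, so as to make $\psi_{j-1}^{-1}\phi_j$ unipotent. The
triangular matrix
$$
  \psi_\ell^{-1}A_1\cdots A_\ell\,\psi_\ell
  =(\psi_\ell^{-1}\phi_1)D_1(\psi_1^{-1}\phi_2)D_2\cdots
   (\psi_{\ell-1}^{-1}\phi_\ell)D_\ell
$$
has constant diagonal, hence so does $\psi_\ell^{-1}\phi_1$. We have obtained a
framing by elements of $GL_{2N}(\OO_x)$, and the claim follows from
(\ref{Omega}). Thus $\Omega\in k$.

We now evaluate $\Omega$ at two points. At a point $x$ over $t=\infty$ we use
the chain $L_i/t$, which lies in $GL_{2N}(\OO_x)$, with a standard framing in
$GL_{2N}(\OO_x)$. We find that $\Omega(x)$ is the invariant of a flagged chain
over $k$ with matrices $r_1,\dots,r_m$. Their product $M$ is conjugate to a
complex matrix, because it lies in a fixed orbit. Lemma \ref{lma:unflag} and
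Proposition \ref{prp:Goldman} give
$\Omega=\omega(\delta,\delta')-\omega(\delta',\delta)=2\omega(\delta,\delta')$.

At a point over $t=0$ we proceed in the same way with the chain $L_i$, replacing
$L_j$ by $L_j/t=r_j$ if $\beta_j=0$. The resulting chain over $k$ consists of
complex scalars and at most one involution $r_j$, so its product is conjugate to
a complex matrix. In Lemma \ref{lma:unflag} we can take all $\xi_i$ equal to
$\kappa_j$ and all $\xi'_i$ equal to $\kappa'_j$, or all of them zero if no
$\beta_j$ vanishes. Hence $\Omega=0$.
\end{proof}

\begin{thm}\label{thm:Liouville}
The variety $B$ has dimension $d$, and every non-empty fiber of $\chi:X\to B$ is
Lagrangian.
\end{thm}
\begin{proof}
The general fiber is smooth. It is coisotropic by Corollary \ref{cor:inv} and
isotropic by Proposition \ref{prp:iso}. So it has dimension $d$, and
$\dim B=d$. It follows that every component of every fiber has dimension at
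least $d$, and these components are isotropic by Proposition \ref{prp:iso}.
\end{proof}

This proves parts (i) and (ii) of the main theorem.

\section{Algebraic integrability}

In this section we complete the general level set to an Abelian variety. We
first bound the dimension of the Prym variety from below. We then show that the
eigenvector map is \'etale, and finally that it does not ramify at infinity.

\subsection{The Prym variety}

For $b\in B$ let $\chi_b$ be the corresponding polynomial. Let $\Sigma_b$ be the
smooth projective curve, possibly disconnected, obtained by normalizing and
completing the reduced curve $\chi_b(t,y)=0$. Since $\chi_b$ is monic in $y$
and $\chi_b(t,0)=\Delta(t)^N$, on each component $t$ is non-constant and $y$ is
non-zero. By (\ref{sym}) the curve has two commuting involutions
$$
  \tau(t,y)=(-t,y),\qquad\sigma(t,y)=(t,\Delta(t)/y).
$$
Let $\P_b$ be the identity component of the subgroup of $\Jac(\Sigma_b)$ on
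which $\tau$ acts by $1$ and $\sigma$ by $-1$. It is isogenous to the Prym
variety of the involution induced by $\sigma$ on $\Gamma_b=\Sigma_b/\tau$. Its
Lie algebra is the corresponding eigenspace of $H^1(\Sigma_b,\OO)$. By Serre
duality it is dual to the space $H_b$ of holomorphic differentials that are
$\tau$-invariant and $\sigma$-anti-invariant.

We fix a smooth dense Zariski open subset $B^0\subset B$, so small that the
following conditions hold.
\begin{enumerate}
\item[(a)] The map $\chi$ is smooth and surjective over $B^0$.
\item[(b)] One has $\chi_b=\prod_\nu\chi_{b,\nu}^{\,\nu}$, where the
  $\chi_{b,\nu}$ are monic in $y$, depend regularly on $b\in B^0$, and have a
  squarefree product for every $b\in B^0$.
\item[(c)] The curves $\Sigma_b$ form a smooth projective family over $B^0$, and
  the zeros and poles of $t$ and $y$ form a divisor which is \'etale over $B^0$.
\end{enumerate}
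We take $b\in B^0$ and drop it from the notation for $\Sigma$, $\P$ and $H$.

\begin{lma}\label{lma:dim}
We have $\dim\P\geq d$.
\end{lma}
\begin{proof}
For $v\in T_bB$ put
$$
  \alpha_v=\frac{\partial_vy}y\,\frac{\dd t}t,
$$
where $y$ is differentiated at fixed $t$. This meromorphic differential on
$\Sigma$ is $\tau$-invariant and $\sigma$-anti-invariant, and it is linear in
$v$. If $\alpha_v=0$ then all roots of $\chi_b(t,\cdot)$ have zero derivative,
so $v=0$. It remains to see that $\alpha_v$ is holomorphic.

Restrict the family of curves to an analytic disc tangent to $v$, with
coordinate $\epsilon$. On the resulting surface
$\dd\log y\wedge\dd\log t=\dd\epsilon\wedge(\partial_\epsilon y/y)\,\dd t/t$,
so it suffices to show that this two-form is holomorphic. The only possible
poles lie on the divisor of (c). Let $z=0$ be a local equation of one of its
branches. We claim that near this branch the two-form equals
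$\pm\dd\log f\wedge\dd\log g$, where $f$ is $t$ or $y$, and $g$ is a unit which
is constant on the branch. If $t\neq0,\infty$ on the branch, then $y=0$ and
$\Delta(t)=0$ there, and we take $g=t$. If $t=\infty$ we take $g=y/t^m$, whose
value is an eigenvalue of $M$. If $t=0$ we take $g=y$, with value
$\prod_i\beta_i$, unless some $\beta_j$ vanishes; in that case we take $g=y/t$,
with value $\pm\prod_{i\neq j}\beta_i$. This proves the claim. Now $f$ is a
power of $z$ times a unit, and $\dd\log g=\dd(zh)$ with $h$ holomorphic, so the
two-form has no pole.
\end{proof}

\subsection{Linearization of the flows}

Let $Y$ be a connected component of $\chi^{-1}(b)$ and let $\Y\subset\X$ be its
preimage. The variety $Y$ is smooth of dimension $d$, and taking Hamiltonian
vector fields identifies $T_b^*B$ with each of its tangent spaces. For $r\in\Y$
let $E_r$ be the subbundle of the trivial bundle $\Sigma\times\C^{2N}$ whose
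fiber at a general point $(t,y)$ is the generalized eigenspace of $T(t)$ for the
eigenvalue $y$. Its rank $\nu$ is locally constant on $\Sigma$. Over a dense
open subset of $\Y$ the $E_r$ form an algebraic family of subbundles, so
$r\mapsto\det E_r$ defines a rational map
$$
  e:Y\to\Pic(\Sigma).
$$
It is a morphism, like every rational map from a smooth variety to an Abelian
variety.

By (b), all but finitely many $s\in\C$ have the following property:
$s\Delta(s)\neq0$, and near $(b,s)$ the distinct roots of $\chi_{b'}(t,\cdot)$
are holomorphic functions of $(b',t)$ with constant multiplicities. We call the
points $q=(s,y_q)$ of $\Sigma$ over such values of $s$ \emph{ordinary}. For an
ordinary point $q$ let $\Pi_q$ be the spectral projector of $T(s)$ for the
eigenvalue $y_q$. By (\ref{sym}) we have $\Pi_q^\dagger=\Pi_{\sigma q}$ and
$J\Pi_qJ=\Pi_{\tau q}$. Let $\delta_q$ be the vector field on $\Y$ given by
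Proposition \ref{prp:Lax} with $Z=\Pi_q-\Pi_{\sigma q}$. Since
$y_qy_{\sigma q}=\Delta(s)$, formula (\ref{Ham}) reads
$$
  \omega(\delta,\delta_q)=4\nu(q)\,\delta\log y_q .
$$
So $\delta_q$ descends to the vector field on $Y$ which corresponds to a fixed
element of $T_b^*B$. We compute its image under $e$ by the classical method
(\cite{RS}, \cite{Gri}).

\begin{prp}\label{prp:lin}
The map $e$ is an \'etale morphism from $Y$ to a translate of $\P$. It sends the
Hamiltonian vector fields of the integrals to translation invariant vector
fields.
\end{prp}
\begin{proof}
We compute $\dd e(\delta_q)$ at a general point of $\Y$. By (\ref{Lax}), away
from $t=\pm s$ the first order deformation of $E_r$ is
$(1+\epsilon\xi_0(t))E_r$. For $t$ near $s$ let $Z(t)$ be the difference of
spectral projectors of $T(t)$ which extends $Z$, and put $R(t)=tZ(t)/(t-s)$. For
$t$ near $-s$ put $R(t)=JR(-t)J$. Then $\xi_0-R$ is holomorphic at $\pm s$.
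Moreover $R$ acts on $E_r$ as a scalar: it is $t/(t-s)$ near $q$ and $t/(t+s)$
near $\tau q$, the negatives of these near $\sigma q$ and $\sigma\tau q$, and
zero near the other points over $\pm s$. (If $\sigma q=q$ then $R=0$.)

The deformed bundle is thus isomorphic to $E_r$ through $1+\epsilon\xi_0$ away
from $\pm s$, and through $1+\epsilon(\xi_0-R)$ near $\pm s$. Hence
$c_q=\dd e(\delta_q)\in H^1(\Sigma,\OO)$ is, up to a universal sign, the class
of $\nu(q)$ times these polar parts. Its Serre pairing with a holomorphic
differential $f\,\dd t/t$ is
\begin{equation}\label{Serre}
  \pm\nu(q)\bigl(f(q)-f(\sigma q)+f(\tau q)-f(\sigma\tau q)\bigr).
\end{equation}
This does not depend on the point of $\Y$, so by continuity it holds on all of
$Y$.

By (\ref{Serre}), $c_q\in\Lie\P$, and for a differential in $H$ the pairing is
$\pm4\nu(q)f(q)$. Therefore the $c_q$ span $\Lie\P$, even if finitely many
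points $q$ are omitted. So at each point of $Y$ the image of $\dd e$ contains
$\Lie\P$. Since $\dim Y=d\leq\dim\P$, the map $\dd e$ is an isomorphism onto
$\Lie\P$. It follows that the $\delta_q$ span $T_b^*B$, which gives the last
statement.
\end{proof}

\subsection{Completion of the level sets}

An \'etale map to an Abelian variety need not extend to an isogeny, as its
completion may ramify. To exclude this we solve the flows by factorization, as
in \cite{RS}. We need the following theorem of Malgrange (\cite{Mal}; see also
\cite{Sab}, Ch.~I.5). Let a holomorphic vector bundle on $\CP^1\times\C^d$ be
trivial on $\CP^1\times\{0\}$. Then it is trivial on $\CP^1\times\{z\}$ for all
$z$ outside an analytic hypersurface, and the trivialization which extends a
given holomorphic frame along $\{0\}\times\C^d$ is meromorphic in $z$.

By the preceding proof we can choose ordinary points $q_1,\dots,q_d$, lying over
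numbers $s_a$ with distinct squares, such that the $\delta_{q_a}$ form a basis
of $T_b^*B$. Fix $r\in\Y$. The joint flow of these commuting vector fields
through the class of $r$ is a germ of biholomorphism $\varphi:(\C^d,0)\to Y$.

\begin{lma}\label{lma:mero}
For every rational function $f$ on $Y$ the germ $f\circ\varphi$ extends to a
meromorphic function on $\C^d$.
\end{lma}
\begin{proof}
Let $R_{a,0}$ be the matrix $R$ of the preceding proof for $q=q_a$ and the point
$r$. It is defined near $\pm s_a$. Put $R_{a,i}=L_i^{-1}R_{a,i-1}L_i$, so that
$R_{a,m}=R_{a,0}$. We look for matrices $\Psi_i(t,z)$, holomorphic and
invertible for $t\in\CP^1\setminus\{\pm s_1,\dots,\pm s_d\}$, such that
$\Psi_i(0,z)=1$ and such that
$$
  U_{a,i}=\Psi_i\exp(-z_aR_{a,i})
$$
is holomorphic and invertible at $\pm s_a$. This is the problem of trivializing
the bundle with transition functions $\exp(z_aR_{a,i})$, which is trivial for
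$z=0$. So there is a unique solution, meromorphic in $z\in\C^d$. By uniqueness
$\Psi_m=\Psi_0$ and $J\Psi_i(t,z)J=\Psi_i(-t,z)$.

The matrix $\hat L_i=\Psi_{i-1}L_i\Psi_i^{-1}$ equals
$U_{a,i-1}L_iU_{a,i}^{-1}$ near $\pm s_a$. It is therefore entire in $t$. It
grows at most linearly and equals $\beta_i$ at $t=0$, so
$\hat L_i=\beta_i+t\hat r_i(z)$, with $\hat r_i$ meromorphic and
$\hat r_i(0)=r_i$. Next, $\partial_{z_a}\Psi_i\,\Psi_i^{-1}$ vanishes at $t=0$
and is holomorphic on $\CP^1$ except at $\pm s_a$. There it has the same simple
poles as $U_{a,i}R_{a,i}U_{a,i}^{-1}$. Conjugation by $U_{a,i}$ carries the
spectral projectors of $L_{i+1}\cdots L_mL_1\cdots L_i$ to those of the same
product of the $\hat L_j$. So $\partial_{z_a}\Psi_i\,\Psi_i^{-1}$ is the matrix
(\ref{xit}) for $q_a$, computed at $\hat r(z)$.

Thus $\hat r$ solves the differential equations
$\partial_{z_a}\hat r=\delta_{q_a}(\hat r)$. If the projectors are defined by
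contour integrals, the right hand sides are holomorphic on a neighborhood of $r$
in the space of all $m$-tuples of matrices. By uniqueness of solutions,
$\hat r(z)$ lies in $\Y$ and represents $\varphi(z)$ for small $z$. The lemma
follows, because $f$ is a quotient of two invariant polynomials in the entries
of the $r_i$, with a denominator that does not vanish identically on $Y$.
\end{proof}

\begin{thm}\label{thm:aci}
The variety $Y$ is isomorphic to a Zariski open subset of an Abelian variety
isogenous to $\P$, on which the Hamiltonian vector fields of the coefficients of
$\chi$ are translation invariant.
\end{thm}
\begin{proof}
After a translation we may assume that $e$ takes values in $\P$ and that
$e(\varphi(0))=0$. By Proposition \ref{prp:lin}, $e\circ\varphi$ is the germ of
a universal covering homomorphism $\varepsilon:\C^d\to\P$; let $\Lambda$ be its
kernel. Let $\bar e:\bar Y\to\P$ be the normalization of $\P$ in the function
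field of $Y$. Since $e$ is \'etale, $Y$ is an open subset of $\bar Y$ by
Zariski's main theorem.

By Lemma \ref{lma:mero}, $\varphi$ extends to a meromorphic map $\C^d\to\bar Y$
with $\bar e\circ\varphi=\varepsilon$. This map is holomorphic, because $\bar e$
is finite and a meromorphic function which is integral over the holomorphic
functions is holomorphic. There are at most $\deg\bar e$ holomorphic lifts of
$\varepsilon$, and the translates $\varphi(\cdot+\mu)$, $\mu\in\Lambda$, are
among them. So the periods of $\varphi$ in $\Lambda$ form a subgroup $\Lambda'$
of finite index, and $\C^d/\Lambda'$ is an Abelian variety isogenous to $\P$.

The induced morphism $\C^d/\Lambda'\to\bar Y$ is finite and surjective. It is
also generically injective: the equality $\varphi(z)=\varphi(z+\mu)$ forces
$\mu\in\Lambda$, and for $\mu\notin\Lambda'$ it holds only on a proper analytic
subset. As $\bar Y$ is normal, this morphism is an isomorphism. It identifies
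$\delta_{q_a}$ with $\partial/\partial z_a$.
\end{proof}

This completes the proof of the main theorem.

\section{The modified Kontsevich system}

In this section we specialize to $m=3$, where the integrals come from a Lax
matrix that is linear in the spectral parameter. For $u,v\in G$ let $h_\lambda$
be as in (\ref{hlambda}), and put
$$
  \tilde h_\lambda=u+u^{-1}+v+v^{-1}+\lambda(uv+v^{-1}u^{-1}),
$$
$$
  K(t)=\mat{\tilde h_\lambda}{t(uv^{-1}-v^{-1}u)}{t(u^{-1}v-vu^{-1})}{h_\lambda}.
$$
The quasi-Poisson bracket used in \cite{AF} induces the Goldman bracket, up to a
constant factor, on the conjugation invariant functions of $(u,v)$.

\begin{thm}\label{thm:K}
Let $G$ be $O_N$, $SO_N$ or $Sp_N$, let $\lambda\in\C$, and let $\mathcal C$ be
any conjugacy class in $G$. On every component of
$$
  \{(u,v)\in G\times G\ \text{irreducible}\mid uvu^{-1}v^{-1}\in\mathcal C\}/G
$$
the coefficients of the polynomials $\tr K(t)^k$, $k\geq1$, define an a.c.i.\
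system. The functions $\tr h_\lambda^k$ belong to this system.
\end{thm}
\begin{proof}
Take $(g_1,g_2,g_3)=(u,1,v^{-1})$ and $(\beta_1,\beta_2,\beta_3)=(1,\lambda,1)$.
Then
$$
  r_1r_2=\diag(u,u^{-1}),\qquad r_2r_3=\diag(v,v^{-1}),\qquad
  r_1r_3=\diag(uv,u^{-1}v^{-1}),
$$
and the two off-diagonal blocks of $M$ are $uv^{-1}$ and $u^{-1}v$. Thus $u,v$
are the holonomies along a basis of $\pi_1(S)$, and the boundary holonomy is
conjugate to the inverse of $uvu^{-1}v^{-1}$. Expanding $T$ and
$T^\dagger=(1-tr_3)(\lambda-tr_2)(1-tr_1)$ we find
\begin{equation}\label{TK}
  T(t)+T(t)^\dagger=2\lambda+t^2\diag(\tilde h_\lambda,h_\lambda)+t^3(M-M^{-1})
  =2\lambda+t^2K(t).
\end{equation}
Since $TT^\dagger=\Delta$ and $\tr(T^\dagger)^j=\tr T^j$, the trace of
$(T+T^\dagger)^k$ is $2\tr T^k$ plus a $\C[t]$-linear combination of the
$\tr T^j$ with $j<k$. So the coefficients of the $\tr K(t)^k$ generate the same
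algebra as those of $\chi$, and the first statement follows from Theorems
\ref{thm:Liouville} and \ref{thm:aci}.

For the second statement, let $D=\lambda r_1+r_2+\lambda r_3$. Then
$D^2=2\lambda^2+1+\lambda K(0)$. As $D$ is off-diagonal, the two blocks of $D^2$
have the same characteristic polynomial. Hence
$\tr K(0)^k=2\tr h_\lambda^k$ when $\lambda\neq0$. The same is true for
$\lambda=0$, because $\tilde h_0=h_0$.
\end{proof}

\section{Example: $G=SL_2$}

In this section we take $G=Sp_2=SL_2$. A matrix $a$ of size two with $a^*=a$ is
then scalar, and $aa^*=\det a$ for every $a$. The eigenvalues of $T+T^\dagger$
are the numbers $y+\Delta/y$, so the spectral curve can be read off from this
matrix.

We start with the one-holed torus. In the coordinates $x_1=\tr u$, $x_2=\tr v$,
$x_3=\tr uv$ the phase space is the cubic surface
$$
  x_1^2+x_2^2+x_3^2-x_1x_2x_3-2=c,\qquad c=\tr uvu^{-1}v^{-1}\neq2 .
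$$
Both $h_\lambda$ and $\tilde h_\lambda$ equal the scalar
$h=x_1+x_2+\lambda x_3$, so the level sets are plane cubic curves. Since
$(M-M^{-1})^2=c-2$, formula (\ref{TK}) shows that $\Sigma$ consists of the two
curves
$$
  y+\frac{\Delta(t)}y=2\lambda+ht^2\pm\sqrt{c-2}\;t^3,
$$
which are exchanged by $\tau$. The curve $\Gamma$ is either of them, and
$\sigma$ is its involution over the $t$-line. The discriminant of this equation
for $y$ is $t^2$ times a polynomial of degree at most four, in agreement with
the fact that the general level set has genus one.

Next we take $m=5$ and $M^2=1$, which gives the six-dimensional character
variety of the closed surface of genus two. Here $M\in\R$. The product of four
of the $r_i$, in increasing order, is $M$ times a conjugate of the fifth one, so
it is a product of two elements of $\R$. For $r,r'\in\R$ the matrix $rr'+r'r$ is
scalar. It follows that
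$$
  T(t)+T(t)^\dagger=2\beta_1\cdots\beta_5+H_1t^2+Qt^3+H_2t^4,
$$
where $H_1$ and $H_2$ are scalars. The matrix $Q$ is off-diagonal and
$Q^\dagger=Q$, so $Q^2$ is a scalar $H_3$. The three functions $H_1,H_2,H_3$
generate the algebra of integrals; for instance
$$
  H_1=\sum_{i<j}\Bigl(\prod_{k\neq i,j}\beta_k\Bigr)\tr g_ig_j^{-1}
$$
is a linear combination of the traces along ten simple closed curves. By the
main theorem these functions are independent and in involution. Each component
of their general level set is an open subset of an Abelian threefold, isogenous
to the Jacobian of the hyperelliptic curve of genus three
$$
  w^2=\frac1{t^2}\Bigl(\bigl(2\beta_1\cdots\beta_5+H_1t^2+\sqrt{H_3}\,t^3
      +H_2t^4\bigr)^2-4\prod_{i=1}^5(\beta_i^2-t^2)\Bigr).
$$

\end{document}
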